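\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hfill \ensuremath{\Box}}
\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PF}{\mathcal{P}_{\mathcal{F}}}

\title{Two-sided error does not help in testing induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A tester for a graph property has one-sided error if it never rejects a
graph with the property. Gishboliner and Shapira asked how much can be
gained by allowing two-sided error, and showed that the gain can be
arbitrarily large for properties with infinitely many forbidden subgraphs.
We settle the question for properties defined by finitely many forbidden
induced subgraphs: the gain is at most polynomial. Thus the bound in the
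induced removal lemma determines the query complexity of every such
property up to a fixed power, however fast that bound grows. The proof shows
that in a graph with few forbidden subgraphs, a random sample of polynomial
size can be blown up without creating any. This also gives polynomial
supersaturation and a polynomial rate of convergence for Tur\'an-type
problems with forbidden induced subgraphs. In contrast, we exhibit a finite
family of $3$-uniform hypergraphs for which two-sided error gives an
exponential saving.
\end{abstract}

\section{Introduction}

In property testing one inspects a small random part of a large object and
tries to tell whether the object has a given property or is far from having
it. We work in the dense graph model of Goldreich, Goldwasser, and Ron
\cite{GGR}. An $n$-vertex graph is {\it $\epsilon$-far} from a property
$\mathcal{P}$ if every graph in $\mathcal{P}$ on the same vertex set differs
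from it in at least $\epsilon n^2$ pairs. An {\it $\epsilon$-tester} is a
randomized algorithm which knows $n$ and may query pairs of vertices,
possibly adaptively. It must accept graphs in $\mathcal{P}$, and reject
graphs $\epsilon$-far from $\mathcal{P}$, each with probability at least
$2/3$. It is {\it one-sided} if it accepts graphs in $\mathcal{P}$ with
probability $1$. When we wish to stress that this is not required, we call
it {\it two-sided}.

For a family $\F$ of graphs, let $\PF$ be the property of having no induced
subgraph in $\F$. Write $t(F,G)$ for the probability that a uniformly random
map $V(F)\to V(G)$ is an isomorphism onto an induced subgraph of $G$. The
induced removal lemma of Alon, Fischer, Krivelevich, and Szegedy
\cite{AFKS}, which extends the triangle removal lemma of Ruzsa and
Szemer\'edi \cite{RuSz}, says that for every finite $\F$ and $\epsilon>0$
there is $\delta>0$ such that every graph $G$ which is $\epsilon$-far from
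$\PF$ has $t(F,G)\geq\delta$ for some $F\in\F$. Examining $O(1/\delta)$
random tuples of vertices is then a one-sided tester. Alon and Shapira
\cite{AS08} extended one-sided testability to infinite families. For finite
families, Conlon and Fox \cite{CF} proved a tower-type bound on $1/\delta$,
and much work has gone into deciding when the bound is polynomial in
$1/\epsilon$. See \cite{Al,AS06,GS1} and the survey \cite{GS3}.

Removal lemmas describe testers which reject only after finding a forbidden
subgraph. A two-sided tester may instead reject because the statistics of
its sample look wrong. Gishboliner and Shapira \cite[Section 1.3]{GS2} asked
to what extent this makes two-sided testers more powerful, for properties
that can be tested with one-sided error. They showed that for every
decreasing function $f$ there is a monotone property which needs
$f(\epsilon)$ queries with one-sided error, but only a polynomial in
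$1/\epsilon$ with two-sided error once $n$ is large. These properties have
infinitely many minimal forbidden subgraphs.

For finite families, Alon and Shapira \cite{AS04,AS06} showed that the
superpolynomial lower bounds for testing $H$-freeness and induced
$H$-freeness hold for two-sided testers as well. Their arguments concern
particular constructions and particular bounds. To our knowledge it has
remained open whether a finite family of forbidden induced subgraphs can
separate the two kinds of error by more than a polynomial. Our main result
is that it cannot.

\begin{theorem}\label{main}
Let $\F$ be a family of graphs with at most $h\geq2$ vertices each, and let
$C=(8h)^{2h+2}$. Let $\epsilon>0$ and $q\geq1$, and suppose that for all
sufficiently large $n$ there is a two-sided $\epsilon$-tester for $\PF$ on
$n$-vertex graphs with at most $q$ queries. Then every graph $G$, of any
order, which is $\epsilon$-far from $\PF$ satisfies
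$$t(F,G)\geq(2q)^{-C}$$
for some $F\in\F$. In particular, $\PF$ has a one-sided $\epsilon$-tester
with at most $h^2(2q)^C$ queries.
\end{theorem}

There is no loss in $\epsilon$ here, and the threshold for $n$ may be
arbitrary. It follows that every lower bound on $1/\delta$ in an induced
removal lemma for a finite family is, up to a fixed power, a lower bound for
all testers. Conversely, to prove a polynomial induced removal lemma it is
enough to design a polynomial two-sided tester. Carenini and Seth \cite{CS}
recently showed that testing implies distance estimation with polynomial
loss. Together with Theorem \ref{main}, this means that for finite $\F$ the
removal lemma, one-sided testing, two-sided testing, and distance estimation
either all have polynomial bounds or none does.

The natural way to fool a two-sided tester is to take a large random sample
from a graph with few forbidden subgraphs and blow it up. The result is hard
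to distinguish from the original graph, so it suffices that it has the
property. For forbidden subgraphs which are not required to be induced, one
replaces each vertex by an independent set. For induced subgraphs, each
vertex has to be replaced by either a clique or an independent set, and the
choices interact. Gishboliner and Shapira \cite{GS1} say that a property has
the {\it blowup quality} if suitable choices exist for all of its members.
This often fails: if $\F=\{K_3,C_4\}$, it fails for a single edge. We show
that for finite $\F$ suitable choices nevertheless exist for a typical
sample of polynomial size.

The same result applies to extremal problems. Let $p(H,G)$ be the fraction
of $|V(H)|$-element vertex sets of $G$ which induce $H$. If $\PF$ contains
arbitrarily large graphs, then the maximum of $p(H,G)$ over $n$-vertex
graphs in $\PF$ is nonincreasing in $n$, and we denote its limit by
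$\pi(H,\F)$. The next theorem is a polynomial form of Erd\H{o}s--Simonovits
supersaturation \cite{ES} for induced problems. Its case $\delta=0$ says
that the limit is approached at a polynomial rate.

\begin{theorem}\label{super}
For every $h\geq2$ there is $c>0$ such that the following holds. Let $\F$ be
a family of graphs with at most $h$ vertices each such that $\PF$ contains
arbitrarily large graphs, and let $H$ have $a$ vertices. If $G$ has
$n\geq a$ vertices and $t(F,G)\leq\delta$ for all $F\in\F$, then
$$p(H,G)\leq\pi(H,\F)+O\bigl((\delta+1/n)^c\bigr),$$
where the implied constant depends only on $a$ and $h$.
\end{theorem}

The definitions above extend to $3$-uniform hypergraphs, or {\it
$3$-graphs}, with triples in place of pairs and $\epsilon n^3$ in place of
$\epsilon n^2$. All hereditary properties of $3$-graphs are testable with
one-sided error \cite{RoSc}, but Theorem \ref{main} fails for them.

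\begin{theorem}\label{hyper}
There is a finite family $\F$ of $3$-graphs such that $\PF$ has a two-sided
$\epsilon$-tester with query complexity polynomial in $1/\epsilon$, while
for small $\epsilon$ every one-sided $\epsilon$-tester has query complexity
$2^{\Omega(\epsilon^{-1/3})}$.
\end{theorem}

Section \ref{blowsect} proves the result on blow-ups of samples. We deduce
Theorems \ref{main} and \ref{super} in Section \ref{graphsect}, prove
Theorem \ref{hyper} in Section \ref{hypsect}, and end with some remarks and
questions. The distance between two probability distributions always means
total variation distance. We have not tried to optimize the exponents.

\section{Random samples can be blown up}\label{blowsect}

Fix $h\geq2$ and a graph $G$ with vertex set $V$. Write $G(u,v)=1$ if $uv$
is an edge and $G(u,v)=0$ otherwise. In particular, $G(v,v)=0$. Unless we
say otherwise, random vertices are uniform and independent, and the {\it
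measure} of a subset of $V^r$ is its size divided by $|V|^r$. A map
$f:V(F)\to V$ is {\it faithful} if $G(f(a),f(b))=F(a,b)$ for all distinct
$a,b$. Let $t^*(F,G)$ be the probability that a random map is faithful. If
$F$ has at most $h$ vertices, then
\begin{equation}\label{collide}
t(F,G)\leq t^*(F,G)\leq t(F,G)+\binom{h}{2}\Big/|V|.
\end{equation}

A {\it typed graph} is a graph $R$ in which every vertex has a type, $0$ or
$1$. A {\it blow-up} of $R$ replaces each vertex of type $0$ by an
independent set, each vertex of type $1$ by a clique, and each edge by a
complete bipartite graph. The parts may have any sizes, including zero.

Our aim is to assign types to the vertices of $G$ so that every small typed
graph which is common in $G$ has common blow-ups. The use of Ramsey's
theorem to choose between a clique and an independent set goes back to
\cite{AFKS}, where it is applied inside the parts of a regular partition.
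Here we apply it only to sets defined by adjacency to at most $2h$ vertices,
which keeps the bounds polynomial.

For $v\in V$ and $x=(x_1,\ldots,x_r)\in V^r$, let
$$T(v,x)=\{u\in V: G(u,x_i)=G(v,x_i)\mbox{ for all }i\}.$$
A sequence $u_1,u_2,\ldots$ is {\it $c$-homogeneous} if $G(u_i,u_j)=c$ for
all $i<j$. For $c\in\{0,1\}$, let $p_c(v,x)$ be the probability that $h$
random vertices of $V$ all lie in $T(v,x)$ and form a $c$-homogeneous
sequence. Appending vertices to $x$ cannot increase $p_c(v,x)$. We first
show that for most $v$, one value of $c$ works for most $x$.

\begin{lemma}\label{one}
Let $0<\eta\leq1$ and $\theta=\frac12 16^{-h^2}\eta^{3h}$. There is a
function $\sigma:V\to\{0,1\}$ such that, for every $0\leq r\leq h$, the
pairs $(v,x)\in V\times V^r$ with $p_{\sigma(v)}(v,x)<\theta$ have measure
at most $2\eta$.
\end{lemma}
\begin{proof}
By monotonicity it suffices to treat $r=h$. By Ramsey's theorem, every
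sequence of $4^h$ vertices has a homogeneous subsequence of length $h$.
Hence $h$ random vertices from any nonempty set form a homogeneous sequence
with probability at least $\binom{4^h}{h}^{-1}\geq4^{-h^2}$. Put
$\gamma=4^{-h}\eta^3$. If $T(v,z)$ has measure at least $\gamma$, then
\begin{equation}\label{ramsey}
p_0(v,z)+p_1(v,z)\geq4^{-h^2}\gamma^h=2\theta.
\end{equation}

Let $B_c(v)=\{x\in V^h:p_c(v,x)<\theta\}$. Call $v$ {\it exceptional} if
$B_0(v)$ and $B_1(v)$ both have measure greater than $\eta$. If
$x\in B_0(v)$, $y\in B_1(v)$, and $z$ is the concatenation of $x$ and $y$,
then $p_0(v,z)+p_1(v,z)<2\theta$. By (\ref{ramsey}), $T(v,z)$ has measure
less than $\gamma$.

For each fixed $z\in V^{2h}$, the sets $T(v,z)$ partition $V$ into at most
$4^h$ classes. Those of measure less than $\gamma$ have total measure at
most $4^h\gamma=\eta^3$. Counting triples $(v,x,y)$ in two ways, the measure
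of the exceptional vertices, multiplied by $\eta^2$, is at most $\eta^3$.
So the exceptional vertices have measure at most $\eta$. For every other
$v$, choose $\sigma(v)$ so that $B_{\sigma(v)}(v)$ has measure at most
$\eta$. Define $\sigma$ arbitrarily on the exceptional vertices.
\end{proof}

We would like to use Lemma \ref{one} to expand the vertices of a typed graph
one at a time, as in the classical counting of complete multipartite graphs
\cite{KST,Er}. However, the first expansion multiplies the count by
$\theta$, which is much smaller than the error $2\eta$ allowed in the second
expansion. Each step therefore needs a smaller $\eta$ than the one before,
and different values of $\eta$ may give different functions $\sigma$. We
resolve this by taking a majority vote over $2h-1$ values of $\eta$.

Given $\tau:V\to\{0,1\}$ and a typed graph $R$ on $[m]$ with types
$c_1,\ldots,c_m$, let $t_\tau(R,G)$ be the probability that a random map
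$f:[m]\to V$ is faithful and satisfies $\tau(f(i))=c_i$ for all $i$.

\begin{lemma}\label{many}
Let $0<\alpha\leq4^{-h}$. There is a function $\tau:V\to\{0,1\}$ with the
following property. If $F$ has at most $h$ vertices and is a blow-up, with
nonempty parts, of a typed graph $R$ with $t_\tau(R,G)\geq(2h)^h\alpha$,
then
$$t^*(F,G)\geq\alpha^{(8h)^{2h-1}}.$$
\end{lemma}
\begin{proof}
Let $\alpha_1=\alpha$ and $\alpha_{\ell+1}=\alpha_\ell^{8h}$. For
$1\leq\ell\leq2h-1$, apply Lemma \ref{one} with $\eta=\alpha_\ell/4$ to
obtain $\theta_\ell$ and $\sigma_\ell$. Since $\alpha_\ell\leq4^{-h}$ and
$h\geq2$,
\begin{equation}\label{levels}
\theta_\ell\alpha_\ell/2=4^{-2h^2-3h-1}\alpha_\ell^{3h+1}
\geq\alpha_\ell^{5h+5}\geq\alpha_{\ell+1}.
\end{equation}
Let $\tau(v)$ be the majority of $\sigma_1(v),\ldots,\sigma_{2h-1}(v)$.

Let $F$ and $R$ be as in the statement, where $R$ has vertex set $[m]$ and
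types $c_1,\ldots,c_m$. Each $v$ has $\sigma_\ell(v)=\tau(v)$ for at least
$h\geq m$ values of $\ell$. So for every $f:[m]\to V$ we can greedily choose
{\it distinct} indices $\ell_1,\ldots,\ell_m$ with
$\sigma_{\ell_i}(f(i))=\tau(f(i))$ for all $i$. There are at most $(2h)^h$
sequences of indices. Hence we can fix one sequence of distinct indices for
which, with probability at least $\alpha$, a random map $f$ is faithful and
$\sigma_{\ell_i}(f(i))=c_i$ for all $i$. Renumber the vertices of $R$ so
that $\ell_1<\cdots<\ell_m$.

For $0\leq j\leq m$, let $F_j$ be the blow-up of $R$ in which the first $j$
parts have the same sizes as in $F$, and each part $i>j$ is the single
vertex $i$. Call a map $f:V(F_j)\to V$ {\it good} if it is faithful and
$\sigma_{\ell_i}(f(i))=c_i$ for all $i>j$. Let $D_j$ be the measure of the
good maps. Then $D_0\geq\alpha$ and $D_m=t^*(F,G)$. We claim that
\begin{equation}\label{step}
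D_j\geq\theta_{\ell_j}\bigl(D_{j-1}-\alpha_{\ell_j}/2\bigr)
\qquad\mbox{for }1\leq j\leq m.
\end{equation}

Write a map on $V(F_{j-1})$ as $(v,x)$, where $v$ is the image of vertex $j$
and $x$ lists the images of the other vertices, of which there are fewer
than $h$. If $(v,x)$ is good, then $\sigma_{\ell_j}(v)=c_j$. By Lemma
\ref{one}, the good maps with $p_{c_j}(v,x)<\theta_{\ell_j}$ have measure at
most $\alpha_{\ell_j}/2$. Let $X$ be the set of $x$ for which some $v$ makes
$(v,x)$ good and has $p_{c_j}(v,x)\geq\theta_{\ell_j}$. Then $X$ has measure
at least $D_{j-1}-\alpha_{\ell_j}/2$.

Fix $x\in X$ and such a $v$, and map the $j$th part of $F_j$ to $V$ at
random. This part has at most $h$ vertices. So with probability at least
$\theta_{\ell_j}$, their images lie in $T(v,x)$ and form a
$c_j$-homogeneous sequence. In that case they form, together with $x$, a
good map on $V(F_j)$. This proves (\ref{step}).

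By (\ref{levels}) and (\ref{step}), the inequality
$D_{j-1}\geq\alpha_{\ell_j}$ implies $D_j\geq\alpha_{\ell_j+1}$. We have
$D_0\geq\alpha_{\ell_1}$ and $\ell_{j+1}\geq\ell_j+1$, so induction gives
$D_m\geq\alpha_{\ell_m+1}\geq\alpha_{2h}$, as required.
\end{proof}

Let $\mu_s(G)$ be the distribution of the graph on $[s]$ in which $i$ and
$j$ are adjacent if $G(v_i,v_j)=1$, where $v_1,\ldots,v_s$ are random
vertices. An {\it $s$-sample} of a graph is defined in the same way, but
with a uniformly random sequence of $s$ distinct vertices. The $s$-sample of
an $n$-vertex graph $G$ is within distance $s^2/(2n)$ of $\mu_s(G)$. When
the graph is itself random, the distribution of its $s$-sample is taken over
both sources of randomness.

\begin{theorem}\label{blow}
Let $\F$ be a family of graphs with at most $h$ vertices each, let
$C_0=(8h)^{2h+1}$, and let $N\geq2$ be an integer. Suppose that
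$t^*(F,G)<N^{-C_0}$ for all $F\in\F$. Then for every $n$ there is a random
$n$-vertex graph $G'$ such that
\begin{itemize}
\item $G'\in\PF$ with probability at least $1-N^{-2}$, and
\item for every $s\leq n$, the $s$-sample of $G'$ is within distance
$s^2/(2N)$ of $\mu_s(G)$.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Lemma \ref{many} with $\alpha=N^{-3h^2}$ to obtain $\tau$. Choose
random vertices $v_1,\ldots,v_N$, and let $S$ be the typed graph on $[N]$ in
which $S(i,j)=G(v_i,v_j)$ and $i$ has type $\tau(v_i)$.

Call a typed graph {\it dangerous} if one of its blow-ups with nonempty
parts is isomorphic to a member of $\F$. Since
$3h^2(8h)^{2h-1}\leq C_0$, Lemma \ref{many} shows that every dangerous $R$
has $t_\tau(R,G)<(2h)^h\alpha$. There are at most $2^{h^2}$ typed graphs
with vertex set $[m]$ for some $m\leq h$, and $(2h)^h\leq2^{h^2}$. Hence the
probability that $S$ has a dangerous induced typed subgraph is at most
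$$2^{h^2}N^h(2h)^h\alpha\leq N^{2h^2+h-3h^2}\leq N^{-2}.$$
If a blow-up of $S$ contains an induced member of $\F$, then the parts which
this copy meets form a dangerous typed subgraph of $S$. So with probability
at least $1-N^{-2}$, every blow-up of $S$ is in $\PF$.

Let $G'$ be the blow-up of $S$ obtained by placing each of $n$ vertices
independently in a uniformly random one of the $N$ parts. Any $s$ distinct
vertices fall into distinct parts with probability at least $1-s^2/(2N)$.
Conditioned on this event, the graph they induce has distribution
$\mu_s(G)$.
\end{proof}

\section{One-sided error suffices for graphs}\label{graphsect}

We use the following observation of Goldreich and Trevisan \cite{GT}.
Suppose that a tester making at most $q$ queries is run on a uniformly
random relabeling of an $n$-vertex graph, where $n\geq2q$. Whenever it
mentions a new label, the corresponding vertex is uniform among those not
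yet mentioned. The run can therefore be simulated on a $2q$-sample of the
graph. Consequently, if the $2q$-samples of two (possibly random) $n$-vertex
graphs are within distance $\gamma$, then the probabilities of accepting
their random relabelings differ by at most $\gamma$.

\medskip\noindent{\bf Proof of Theorem \ref{main}:}\hspace{1mm}
We may take $q$ to be an integer. Let $G$ have $m$ vertices and be
$\epsilon$-far from $\PF$, and set $s=2q$ and $N=4s^2=16q^2$. We first show
that $t^*(F,G)\geq N^{-C_0}$ for some $F\in\F$. Suppose not.

Choose $k$ so large that $n=km$ is at least $N$ and the tester exists for
$n$-vertex graphs. Obtain $\widehat G$ from $G$ by blowing up every vertex
to an independent set of size $k$. Then $\widehat G$ is $\epsilon$-far from
$\PF$. Indeed, suppose that changing fewer than $\epsilon n^2$ pairs puts it
in $\PF$, and pick one random vertex from each part. The expected number of
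changed pairs among the chosen vertices is less than
$\epsilon n^2/k^2=\epsilon m^2$. As $\PF$ is closed under taking induced
subgraphs, this contradicts the choice of $G$. Thus a random relabeling of
$\widehat G$ is accepted with probability at most $1/3$.

Let $G'$ be the random $n$-vertex graph given by Theorem \ref{blow}. A
random relabeling of $G'$ is accepted with probability at least
$\frac23(1-N^{-2})$. On the other hand, $\mu_s(\widehat G)=\mu_s(G)$, so the
$s$-samples of $\widehat G$ and $G'$ are within distance
$s^2/(2n)+s^2/(2N)\leq1/4$. This is a contradiction, since
$\frac23(1-N^{-2})-\frac13>\frac14$.

Hence $t^*(F,G)\geq\delta$ for some $F\in\F$, where
$\delta=(2q)^{-4C_0}\leq N^{-C_0}$. If $m\geq h^2/\delta$, then
(\ref{collide}) gives $t(F,G)\geq\delta/2$. Otherwise we use the fact that
$G\notin\PF$, which gives $t(F,G)\geq m^{-h}\geq(\delta/h^2)^h$ for some
$F\in\F$. In both cases
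$$t(F,G)\geq(\delta/h^2)^h\geq(2q)^{-5hC_0}\geq(2q)^{-C}.$$

The one-sided tester queries all pairs in each of $2(2q)^C$ random
$h$-tuples of vertices, and rejects if it finds an induced member of $\F$.
It accepts a graph which is $\epsilon$-far from $\PF$ with probability at
most $e^{-2}<1/3$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{super}:}\hspace{1mm}
Let $\rho=\delta+h^2/n$ and $N=\lfloor\rho^{-1/C_0}\rfloor$, so that
$N\leq n$. We prove the theorem with $c=1/C_0$. If $N<2$, then $\rho^c>1/2$
and the assertion is trivial. Otherwise (\ref{collide}) gives
$t^*(F,G)<\rho\leq N^{-C_0}$ for all $F\in\F$. Let $G'$ be the random graph
on $n'\geq a$ vertices given by Theorem \ref{blow}. Comparing $a$-samples,
$$p(H,G)\leq\mathbb{E}\,p(H,G')+\frac{a^2}{2N}+\frac{a^2}{2n}.$$
Since $G'\in\PF$ with probability at least $1-N^{-2}$, we have
$\mathbb{E}\,p(H,G')\leq\pi(H,\F)+N^{-2}+o(1)$ as $n'\to\infty$. Therefore
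$p(H,G)\leq\pi(H,\F)+(a^2+1)/N$, and $N\geq\rho^{-c}/2$. \qed

\medskip
Theorem \ref{main} also shows that the bound in the induced removal lemma
depends, up to a power, only on the asymptotic structure of the property.
Following \cite{AFKS}, call two properties {\it indistinguishable} if, for
every $\gamma>0$ and all sufficiently large $n$, each $n$-vertex member of
either one can be turned into a member of the other by changing at most
$\gamma n^2$ pairs.

\begin{theorem}
Let $\F$ be finite, and let $\mathcal{Q}$ be any graph property
indistinguishable from $\PF$. If $\mathcal{Q}$ has a two-sided
$(\epsilon/2)$-tester with $q\geq1$ queries for all large $n$, then $\PF$
has a one-sided $\epsilon$-tester with $(2q)^{O(1)}$ queries, where the
exponent depends only on $\F$.
\end{theorem}
\begin{proof}
By repetition we obtain a tester for $\mathcal{Q}$ with error at most $1/4$
which mentions at most $s=O(q)$ vertices. Run it on a random relabeling of
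the input. Let $\gamma=\min(\epsilon/2,1/(24s^2))$ and let $n$ be large. The
$s$-sample of a graph in $\PF$ is within distance $2\gamma s^2\leq1/12$ of
that of a graph in $\mathcal{Q}$, so graphs in $\PF$ are accepted with
probability at least $2/3$. A graph which is $\epsilon$-far from $\PF$ is
$(\epsilon/2)$-far from $\mathcal{Q}$, so it is rejected with probability at
least $3/4$. Now apply Theorem \ref{main}.
\end{proof}

\section{Two-sided error helps for hypergraphs}\label{hypsect}

To blow up a $3$-graph one must decide, for every ordered pair of parts,
whether the triples with two vertices in the first part and one in the
second are edges. We construct $3$-graphs in which these decisions would
amount to properly $2$-coloring a long odd cycle.

An {\it obstacle} in a $3$-graph consists of disjoint vertex sets $T,X,Y$
with $|T|=3$ and $|X|=|Y|=4$ such that
\begin{enumerate}
\item[(i)] every triple in $X\cup Y$ is an edge,
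\item[(ii)] for $a\in T$, distinct $x,x'\in X$, and $y\in Y$, the triple
$axy$ is an edge and $axx'$ is not, and
\item[(iii)] the triples with two vertices in $T$ and one in $X\cup Y$ are
either all edges or all nonedges.
\end{enumerate}
The {\it trace} of a vertex $v$ on a set $\Pi$ of pairs is the set of pairs
$xy\in\Pi$ for which $vxy$ is an edge. We say that $\Pi$ is {\it shattered}
if each of its subsets is a trace. Let $\F$ consist of all $3$-graphs on at
most $2^8+16$ vertices which have an obstacle or a shattered set of $8$
pairs. Then $\PF$ is exactly the family of $3$-graphs with no obstacle and
no shattered set of $8$ pairs.

Let $\ell\geq3$ be odd, and regard $[\ell]$ as a cycle. For $j\in[\ell]$,
define $\chi_j:[\ell]\to\{0,1\}$ by $\chi_j(i)\equiv i\pmod 2$ for $i\leq j$
and $\chi_j(i)\equiv i+1\pmod2$ for $i>j$. The only edge of the cycle which
is monochromatic under $\chi_j$ is $\{j,j+1\}$.

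An {\it $\ell$-model} is a $3$-graph on a vertex set $A\cup B$, where each
$a\in A$ carries a string in $\{0,1\}^\ell$ and each $x\in B$ carries an
index $\beta(x)\in[\ell]$. If $a,a'\in A$ have different strings, let
$j(a,a')$ be the first coordinate in which they differ. The edges are
\begin{itemize}
\item all triples in $B$,
\item the triples $axy$ with $a\in A$ and $x,y\in B$ such that $\beta(x)$
and $\beta(y)$ are adjacent on the cycle, and
\item the triples $aa'x$ with $a,a'\in A$ and $x\in B$ such that $a,a'$ have
different strings and $\chi_{j(a,a')}(\beta(x))=1$.
\end{itemize}
The model is {\it proper} if the strings are all distinct.

\begin{lemma}\label{proper}
Every proper $\ell$-model is in $\PF$.
\end{lemma}
\begin{proof}
Suppose that $T,X,Y$ is an obstacle. There is no edge inside $A$, so by (i)
at most two vertices of $X\cup Y$ are in $A$. Choose distinct
$x,x'\in X\cap B$ and $y\in Y\cap B$. By (ii), $T\subseteq A$ and
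$\{\beta(x),\beta(y)\}=\{i,i+1\}$ for some $i$. By (iii), this edge of the
cycle is monochromatic under $\chi_{j(a,a')}$ for all distinct $a,a'\in T$.
Hence three binary strings differ pairwise in coordinate $i$, which is
impossible.

Next we count the traces on a set $\Pi$ of $p$ pairs. Let $U$ be the union
of these pairs. The vertices of $U$ give at most $2p$ traces. The trace of
$v\in B\setminus U$ is determined by the parity of $\beta(v)$ and by its
position relative to at most $2p$ fixed numbers. These are $\beta(x)\pm1$,
modulo $\ell$, for the pairs $ax\in\Pi$, and $j(a,a')$ for the pairs
$aa'\in\Pi$. This gives at most $2(4p+1)$ traces.

For $v\in A\setminus U$, the trace depends on $v$ only through the pairs
$ax\in\Pi$ with $a\in A$ and $x\in B$, and for each of these only through
whether $\beta(x)>j(v,a)$. If there are such pairs, choose $a_0\in U\cap A$
to maximize $j_0=j(v,a_0)$. Then $j(v,a)=\min(j_0,j(a_0,a))$ for every other
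$a\in U\cap A$. So the trace is determined by $a_0$ and by which of the at
most $p$ numbers $\beta(x)$ exceed $j_0$. This gives at most $2p(p+1)$
traces. For $p=8$ the total is at most $16+66+144<2^8$, so $\Pi$ is not
shattered.
\end{proof}

\begin{theorem}\label{lower}
Let $\ell\geq3$ be odd and $\epsilon\leq10^{-4}\ell^{-3}$. Every one-sided
$\epsilon$-tester for $\PF$ makes at least $2^{\ell/2}/3$ queries on some
input.
\end{theorem}
\begin{proof}
Let $n$ be a sufficiently large multiple of $2^{\ell+1}\ell$. Let $G$ be the
$\ell$-model with $|A|=|B|=n/2$ in which all strings occur equally often and
all indices occur equally often. Call the sets $\beta^{-1}(i)$ {\it blocks}.

We first show that $G$ is $\epsilon$-far from $\PF$. Let $G_1$ differ from
$G$ in fewer than $\epsilon n^3$ triples. Form $Z$ by choosing $7$ distinct
random vertices from each block. The expected number of changed triples
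inside $Z$ is at most $\epsilon n^3(14\ell/n)^3<0.3$. The expected number of
changed triples with two vertices in $Z$ and one in $A$ is at most
$\epsilon n^3(14\ell/n)^2<0.02n$. By Markov's inequality, we can fix $Z$ so
that there are no changed triples of the first kind and fewer than $n/4$ of
the second kind. Let $A'\subseteq A$ consist of the vertices in no changed
triple of the second kind, so $|A'|\geq n/4$.

Color each pair $aa'$ in $A'$ by the set of $z\in Z$ for which $aa'z$ is an
edge of $G_1$. As $n$ is large, Ramsey's theorem gives a set $T\subseteq A'$
of three vertices whose pairs all have the same color $Z_0\subseteq Z$. Each
block has four vertices of $Z$ which are all inside $Z_0$ or all outside it.
Since $\ell$ is odd, the same alternative holds for two adjacent blocks. The
corresponding $4$-sets $X$ and $Y$ form an obstacle in $G_1$ together with
$T$. Thus $G_1\notin\PF$.

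Now run a one-sided tester with $q$ queries on a random relabeling of $G$.
It mentions at most $3q$ vertices, each uniform among those not yet
mentioned. The probability that two of them carry the same string is at most
$\binom{3q}{2}2^{-\ell}$. If no two do, they induce a proper $\ell$-model,
which extends to a proper $\ell$-model on $n$ vertices by putting all other
vertices in $B$. By Lemma \ref{proper}, the answers are then consistent with
a member of $\PF$, and the tester must accept. Hence
$\binom{3q}{2}2^{-\ell}\geq2/3$, which implies the stated bound.
\end{proof}

It remains to give the two-sided tester. It rests on the known fact that
hypergraphs of bounded VC-dimension have nearly homogeneous partitions of
polynomial size (see Fox, Pach, and Suk \cite{FPS}). We include the short
argument in the form that we need.

\begin{theorem}\label{upper}
The property $\PF$ has a two-sided $\epsilon$-tester with query complexity
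polynomial in $1/\epsilon$.
\end{theorem}
\begin{proof}
For a $3$-graph $G$ on $V$, let $G(u,v,w)$ be $1$ if $uvw$ is an edge and
$0$ otherwise. The {\it profile} of $G$ and a map $\phi:V\to\{0,1\}^p$ is
the distribution of $(\phi(u),\phi(v),\phi(w),G(u,v,w))$ for random $u,v,w$.
It is {\it $\eta$-pure} if some function $g$ of the first three coordinates
equals the fourth with probability at least $1-\eta$.

Let $\eta=\epsilon/2$, $p=\lceil\gamma^{-2}\rceil$, and $L=(p+1)^7$. Here
$\gamma$ is the minimum of $\eta/9$ and a small absolute constant, chosen so
that $Le^{-\gamma p}\leq\gamma^2/6$. The tester picks $p$ random pairs
$(y_i,z_i)\in V^2$ and defines $\phi(v)=(G(v,y_i,z_i))_{i\leq p}$. Let
$\lambda$ be the profile of $G$ and $\phi$. Using $3p+1$ queries for each,
the tester draws $M=O((pL+L^3)/\eta^2)$ independent samples from $\lambda$
and forms their empirical distribution $\nu$. It accepts if and only if
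there are $G_0\in\PF$ on $V$ and a map $\phi_0:V\to\{0,1\}^p$ taking at most
$L$ values whose profile $\lambda_0$ is $\eta$-pure and within distance
$\eta$ of $\nu$.

Consider the sets $E\subseteq\Lambda^3\times\{0,1\}$, where
$\Lambda\subseteq\{0,1\}^p$ has at most $L$ elements. There are
$2^{O(pL+L^3)}$ of them. By Hoeffding's inequality, with probability at
least $5/6$,
\begin{equation}\label{conc}
|\nu(E)-\lambda(E)|\leq\eta\qquad\mbox{for all such }E.
\end{equation}

Suppose that (\ref{conc}) holds and the tester accepts. The distance between
$\lambda_0$ and $\lambda$ is the maximum of $\lambda_0(E)-\lambda(E)$ over
subsets $E$ of the support of $\lambda_0$, so it is at most $2\eta$. The
function $g$ which witnesses the purity of $\lambda_0$ therefore has error
at most $3\eta$ under $\lambda$. Moreover, after permuting the vertices of
$G_0$, we have $\phi=\phi_0$ on all but $2\eta n$ vertices. Thus $G$ and
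$G_0$ disagree on at most $(3\eta+\eta+6\eta)n^3$ ordered triples, and hence
on fewer than $\epsilon n^3$ unordered ones. So an input which is
$\epsilon$-far from $\PF$ is rejected with probability at least $5/6$.

Now let $G\in\PF$. No $8$ pairs are shattered, so $\phi$ takes at most $L$
values by the Sauer--Shelah lemma \cite{Sa}. Call its fibers {\it classes}.
Let $d(u,u')$ be the probability that $G(u,y,z)\neq G(u',y,z)$ for random
$y,z$. If $d(u,u')>\gamma$, then $u$ and $u'$ lie in the same class with
probability at most $e^{-\gamma p}$. By Markov's inequality, with
probability at least $5/6$ the pairs $(u,u')$ in a common class with
$d(u,u')>\gamma$ have measure at most $\gamma^2/L$. Assume this holds.

Choose $u$ at random, and $u'$ at random from the class of $u$. The classes
of measure less than $\gamma/L$ have total measure at most $\gamma$, so
$$\mathbb{E}\,d(u,u')\leq\gamma+\gamma+(L/\gamma)(\gamma^2/L)=3\gamma.$$
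Resampling random vertices $u,v,w$ within their classes, one at a time,
therefore changes the value of $G(u,v,w)$ with probability at most
$9\gamma\leq\eta$. On a triple of classes of edge density $\rho$, this
probability is $2\rho(1-\rho)\geq\min(\rho,1-\rho)$. Taking $g$ to be the
majority value shows that $\lambda$ is $\eta$-pure. If (\ref{conc}) also
holds, then the choice $G_0=G$, $\phi_0=\phi$ makes the tester accept. This
happens with probability at least $2/3$.
\end{proof}

Theorem \ref{hyper} follows from Theorem \ref{upper}, together with Theorem
\ref{lower} applied to the largest odd $\ell$ with
$\epsilon\leq10^{-4}\ell^{-3}$.

\section{Concluding Remarks}

The exponent in Theorem \ref{main} has to grow with $h$. Consider the
property of containing no copy of $K_{r,r}$, which is defined by forbidden
induced subgraphs on $h=2r$ vertices. Its members have $o(n^2)$ edges
\cite{KST}, so for large $n$ it has a two-sided tester which queries
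$O(1/\epsilon)$ random pairs and rejects if it sees an edge. On the other
hand, a large random graph with edge probability $4\epsilon$ is typically
$\epsilon$-far from the property, and its density of copies of $K_{r,r}$ is
$O(\epsilon^{r^2})$. The best exponent is thus at least about $h^2/4$, while
our proof gives $h^{O(h)}$. Is it bounded by a polynomial in $h$?

For $3$-graphs we have shown that the gap between one-sided and two-sided
error can be exponential. We do not know how much larger it can be for a
finite family, or how it depends on the uniformity.

Finally, our proof uses the invariance of the property under relabeling to
hide the parts of a blow-up from the tester. For ordered graphs and matrices
the parts of a blow-up are intervals, which a tester can probe directly. It
would be interesting to know whether Theorem \ref{main} holds in those
settings.

\end{document}
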